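\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title[On Bilipschitz comparison of small balls along geodesics]
{On Bilipschitz comparison of small balls along geodesics under lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kapovitch and Li that, under a lower Ricci curvature bound, small balls at nearby interior points of a minimizing geodesic are almost isometric in the Bilipschitz sense outside sets of small volume. It rests on a pointwise estimate for the distance between two geodesics with a common origin, and uses no maximal functions, no induction on scales and no H\"older continuity theorem of Colding and Naber.
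\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the main theorem of Kapovitch and Li \cite[Theorem 1.1]{KL} directly from Laplacian comparison and classical estimates for the heat equation.

The theorem reads as follows.

\begin{thm}\label{thm-main}
Let $\alpha=\frac1{20n+10}$. Given $H\in\R$ and $0<\delta<1/3$, there is $\eps=\eps(n,\delta,H)>0$ with the following property.

Let $\gamma\colon[0,1]\to M$ be a unit speed minimizing geodesic in a complete Riemannian $n$-manifold with $\Ric_M\ge(n-1)H$. Let $0<r<r_0=\delta/8$, and let $t_1,t_2\in(\delta,1-\delta)$ satisfy $|t_1-t_2|<\eps$. Then one can find open sets $\mathcal C_i^r\subset B_r(\gamma(t_i))$, $i=1,2$, and a bijection $f_r\colon\mathcal C_1^r\to\mathcal C_2^r$ such that
\[
\frac{\vol\mathcal C_i^r}{\vol B_r(\gamma(t_i))}\ge1-|t_1-t_2|^{\alpha}
\qquad\text{and}\qquad
\left|\frac{d(f_r(x),f_r(y))}{d(x,y)}-1\right|\le|t_1-t_2|^{\alpha}
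\]
for all distinct $x,y\in\mathcal C_1^r$.
\end{thm}

Kapovitch and Li deduce from it that same scale tangent cones along the interior of a limit geodesic have the same dimension and vary H\"older continuously as metric measure spaces. By volume comparison the theorem also contains the Gromov--Hausdorff H\"older continuity of small balls due to Colding and Naber \cite{CN}, with a worse exponent.

Our map $f_r$ slides points along the minimizing geodesics that issue from an endpoint of $\gamma$. To control it we prove an estimate for just two such geodesics. Write $d_p=d(p,\cdot)$, and let $e_{p,q}=d_p+d_q-d(p,q)$ be the excess function. Call a unit speed geodesic $c\colon[0,b]\to M$ \emph{radial from $p$} if $d_p(c(s))=d_p(c(0))+s$ for all $s$. Put
\[
\kappa=\frac1{4n+2},\qquad F_R(x,y)=\min\{d(x,y),R\}.
\]

\begin{thm}\label{thm-two}
There is $C_0=C_0(n,H)$ with the following property. Let $M^n$ be complete with $\Ric_M\ge(n-1)H$, and let $0<b\le\ell\le1$ and $0<R\le1$. Let $c_1,c_2\colon[0,b]\to M$ be radial from $p$, and suppose that for $i=1,2$ there is a point $q_i$ with
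\begin{equation}\label{eq-hyp}
d(p,c_i(0))\ge\ell,\qquad d(c_i(b),q_i)\ge\ell,\qquad e_{p,q_i}(c_i(b))\le R^2/\ell .
\end{equation}
Then
\[
\bigl|F_R(c_1(b),c_2(b))-F_R(c_1(0),c_2(0))\bigr|\le C_0R\,(b/\ell)^{\kappa}.
\]
\end{thm}

For geodesics that can be prolonged the excess vanishes, so we are free to choose the scale $R$. This gives a Bilipschitz estimate with no exceptional set.

\begin{cor}\label{cor-two}
Let $M$, $b$, $\ell$ be as above, with $2C_0(b/\ell)^\kappa<1$. Let $c_1,c_2\colon[0,b+\ell]\to M$ be radial from $p$, with $d(p,c_i(0))\ge\ell$ and $0<d(c_1(b),c_2(b))\le1/2$. Then
\[
\left|\frac{d(c_1(0),c_2(0))}{d(c_1(b),c_2(b))}-1\right|\le2C_0(b/\ell)^\kappa .
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-two} with $q_i=c_i(b+\ell)$ and $R=2d(c_1(b),c_2(b))$. It gives
\[
|F_R(c_1(0),c_2(0))-R/2|\le C_0R(b/\ell)^\kappa<R/2 .
\]
In particular $F_R(c_1(0),c_2(0))<R$, so this number equals $d(c_1(0),c_2(0))$.
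\end{proof}

The earlier arguments estimate distances between \emph{most} pairs of trajectories of a flow, for as long as they stay near $\gamma$. Much of the work goes into showing that they do stay there. Colding and Naber do this by an induction on the radius. The proof in \cite{KL} starts from their result and transfers it, by a continuity argument, to the gradient flow of a smoothed distance function. It then reaches all pairs of points in a large set through maximal functions and a second induction on scales, adapted from Kapovitch and Wilking \cite{KW}. Deng \cite{De} extended the Colding--Naber theorem to RCD spaces by means of an induction in time along broken geodesics of small excess. Bru\`e and Semola \cite{BS} obtained Lusin--Lipschitz estimates for flows on such spaces, with distances measured through the Green function.

Here Theorem~\ref{thm-two} replaces the two inductions, the continuity argument and the maximal functions. Its proof is a computation at one scale. All the results that we assume are stated in Section~\ref{sec-prelim}, and none of them comes from the papers just mentioned.

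\subsection{Idea of the proof of Theorem~\ref{thm-main}}
We replace the points $c_i(s)$ by the heat kernel measures centered at them, at a time slightly smaller than $R^2$, and differentiate the average $D(s)$ of $F_R$ against these two measures. The measures follow $c_1$ and $c_2$ by definition, so nothing can drift away.

Let $h$ be a heat flow smoothing of $d_p$. Along a radial geodesic $h$ almost attains equality in the Bakry--\'Emery inequality. This has two consequences. First, $\Hess h$ is bounded in $L^2$ near the geodesic. Second, moving the center of the heat kernel along the geodesic has almost the same effect on averages as moving its mass along $\nabla h$. Hence, up to a small error, $D'(s)$ is bounded by an average of integrals of $|\Hess h|$ over segments. This proves Theorem~\ref{thm-two}.

We then use that theorem twice. Comparing a radial geodesic with $\gamma$ shows that sliding towards $\gamma(0)$ sends most of a ball into the corresponding ball. After we have slid a distance $\sqrt{|t_1-t_2|}$, every geodesic involved can be prolonged by that much, and Corollary~\ref{cor-two} applies to all pairs.

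Several ingredients are borrowed. The heat flow smoothing of $d_p$ and the use of the radial flows from both ends of $\gamma$ are due to Colding and Naber. Lemmas~\ref{lem-barrier}, \ref{lem-excess} and~\ref{lem-approx} are versions of estimates in \cite[Section 2]{CN}, which we reprove. Lemma~\ref{lem-polar}(iii) is the computation behind the segment inequality of Cheeger and Colding \cite{CC}. Truncation at a fixed scale appears in the distortion function of \cite{KW}. Lemma~\ref{lem-comm} is a quantitative form of an argument that Gigli applies to the Busemann function in his proof of the splitting theorem \cite{Gi}. Replacing points by heat kernel measures is also a familiar device, see \cite{RS,GM}. What we add is the combination of these tools in Theorem~\ref{thm-two}, and the deduction of Theorem~\ref{thm-main} from it.

\section{Preliminaries}\label{sec-prelim}

From now on $M^n$ is complete and connected with $\Ric_M\ge-K$, where $K=(n-1)\max\{0,-H\}$. The letter $C$ stands for positive constants that depend only on $n$ and $H$ and may change from line to line.

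\subsection{Comparison in polar coordinates}
The cut locus $\Cut(p)$ of a point $p$ is a closed null set. Laplacian comparison (see \cite{Pe}) says that
\begin{equation}\label{eq-lap}
\Delta d_p\le\frac{n-1}{d_p}+C,
\end{equation}
both pointwise off $\{p\}\cup\Cut(p)$ and in the sense of distributions. Write $d\vol=A(u,v)\,du\,dv$ in polar coordinates at $p$, with $A=0$ past the cut locus. Since $\partial_u\log A=\Delta d_p$, we have
\begin{equation}\label{eq-jac}
A(u',v)\ge(u'/u)^{n-1}e^{-C(u-u')}A(u,v)\qquad\text{for }0<u'\le u .
\end{equation}

For $y\notin\Cut(p)$ let $\sigma_{p,y}$ be the unit speed minimizing geodesic from $p$ to $y$. If also $d_p(y)>s\ge0$, put $\Phi_s(y)=\sigma_{p,y}(d_p(y)-s)$. In polar coordinates $\Phi_s$ is the map $(u,v)\mapsto(u-s,v)$. It is therefore a diffeomorphism of $\{d_p>s\}\setminus\Cut(p)$ onto an open set.

\begin{lem}\label{lem-polar}
Let $R,\ell,\eta\in(0,1]$.
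\begin{enumerate}
\item[(i)] $\vol B_{(1-\eta)R}(p)\ge(1-C\eta)\vol B_R(p)$.
\item[(ii)] If $E\subset\{d_p\ge s+\ell\}\setminus\Cut(p)$ is measurable, then $\vol\Phi_s(E)\ge(1-Cs/\ell)\vol E$.
\item[(iii)] For every measurable $G\ge0$,
\[
\int_{B_R(p)}\int_{d(p,y)/2}^{d(p,y)}G(\sigma_{p,y}(u))\,du\,d\vol_y\le CR\int_MG\,d\vol .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), integrate \eqref{eq-jac} with $u'=(1-\eta)u$ and $u'=u-s$ respectively. For (iii), note that $A(w,v)\le CA(u,v)$ when $w/2\le u\le w\le1$. The left side is
\[
\int_{S^{n-1}}\int_0^R\int_{w/2}^wG(\exp_puv)\,A(w,v)\,du\,dw\,dv,
\]
and so it is at most $CR\int_{S^{n-1}}\int_0^RG(\exp_puv)A(u,v)\,du\,dv$.
\end{proof}

\subsection{Heat flow}
Let $\rho_t(x,y)$ be the heat kernel of $M$ and $P_tf(x)=\int f(y)\rho_t(x,y)\,d\vol_y$ the heat semigroup. Recall that $P_t1=1$, and that $\rho_t$ is the increasing limit of the Dirichlet heat kernels of any exhaustion by smooth precompact domains \cite{Gr}. The maximum principle on these domains gives two standard comparisons with nonnegative supersolutions. If $\psi\ge0$ is Lipschitz and $\Delta\psi\le\Lambda$ in the sense of distributions, with $\Lambda\ge0$ a constant, then
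\begin{equation}\label{eq-super1}
P_t\psi\le\psi+\Lambda t .
\end{equation}
If $U,G\ge0$ are smooth on $M\times(0,T]$ and $(\partial_t-\Delta)U\ge G$, then
\begin{equation}\label{eq-super2}
U_T\ge\int_0^TP_{T-t}G_t\,dt .
\end{equation}

We use two further classical results. The Bakry--\'Emery inequality \cite{Ba,RS} states that for bounded Lipschitz $f$
\begin{equation}\label{eq-BE}
|\nabla P_tf|^2\le e^{2Kt}P_t\bigl(|\nabla f|^2\bigr).
\end{equation}
The Li--Yau Harnack inequality \cite[Section 2]{LY}, with their parameter $\alpha$ equal to $2$, gives
\begin{equation}\label{eq-LY}
\rho_t(x,y)\le C\,(T/t)^n\rho_T(x,z)\qquad\text{if }0<2t\le T\le2\text{ and }d(y,z)\le2\sqrt T .
\end{equation}

\subsection{Heat flow of distance functions}

\begin{lem}\label{lem-barrier}
For $p\in M$, $t>0$ and $0<a\le1$ we have
\[
P_td_p\le\max\{d_p,a\}+Ct/a .
\]
In particular, $P_td_p(p)\le C_1\sqrt t$ for $t\le1$, where $C_1=C_1(n,H)\ge1$.
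\end{lem}

\begin{proof}
Let $\varphi(u)=(u^2+a^2)/(2a)$ for $0\le u\le a$, and $\varphi(u)=u$ for $u\ge a$. Then $u\le\varphi(u)\le\max\{u,a\}$, $\varphi'(u)=\min\{u/a,1\}$ and $\varphi''\le1/a$. By \eqref{eq-lap} the function $\psi=\varphi(d_p)$ satisfies $\Delta\psi\le C/a$. Now use $d_p\le\psi$ and \eqref{eq-super1}. For the last claim take $a=\sqrt t$.
\end{proof}

\subsection{Mean value of the excess}

\begin{lem}\label{lem-excess}
Let $r,\ell\in(0,1]$. If $x$ lies on a minimizing geodesic from $p$ to $q$, at distance at least $\ell$ from both ends, then
\[
\int_{B_r(x)}e_{p,q}\,d\vol\le\frac{Cr^2}{\ell}\vol B_r(x).
\]
\end{lem}

\begin{proof}
Take $t=(r/2C_1)^2$. Then $P_td_x(x)\le r/2$, so $\rho_t(x,\cdot)$ has mass at least $1/2$ on $B_r(x)$. Integrating \eqref{eq-LY} with $T=r^2$ over $y\in B_r(x)$, we get $1\le C\rho_{r^2}(x,z)\vol B_r(x)$ for each $z\in B_r(x)$. As $e_{p,q}\ge0$, its mean over $B_r(x)$ is at most $CP_{r^2}e_{p,q}(x)$. Lemma~\ref{lem-barrier} with $a=\ell$ gives $P_{r^2}e_{p,q}(x)\le e_{p,q}(x)+Cr^2/\ell=Cr^2/\ell$.
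\end{proof}

\section{Distance between two radial geodesics}\label{sec-two}

This section contains the proof of Theorem~\ref{thm-two}, whose notation and hypotheses we keep. Let $L=\max_id(p,q_i)$ and
\[
h_t=P_t\bigl(\min\{d_p,L\}\bigr).
\]
The function $h_t$ is bounded, and $|\nabla h_t|\le e^{Kt}$ by \eqref{eq-BE}. We first check that it grows at almost unit rate along $c_1$ and $c_2$, and that this bounds its Hessian.

\begin{lem}\label{lem-approx}
For $i=1,2$ and $0<t\le2R^2$,
\begin{equation}\label{eq-slope}
\int_0^b\bigl(1-\la\nabla h_t,c_i'(s)\ra\bigr)\,ds\le\frac{CR^2}{\ell}.
\end{equation}
Moreover, there is $\tau\in(0,R^2)$ such that, with $T=2R^2-\tau$,
\begin{equation}\label{eq-hess}
\sum_{i=1}^2\int_0^bP_T\bigl(|\Hess h_\tau|^2\bigr)(c_i(s))\,ds\le\frac C\ell .
\end{equation}
\end{lem}

\begin{proof}
We have $d(p,q_i)-d_{q_i}\le\min\{d_p,L\}\le d_p$. Apply $P_t$, and use Lemma~\ref{lem-barrier} with $a=\ell$ together with \eqref{eq-hyp}. This yields
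\begin{align*}
h_t(c_i(0))&\le d_p(c_i(0))+Ct/\ell,\\
h_t(c_i(b))&\ge d(p,q_i)-d_{q_i}(c_i(b))-Ct/\ell\ge d_p(c_i(b))-R^2/\ell-Ct/\ell .
\end{align*}
The left side of \eqref{eq-slope} equals $b-h_t(c_i(b))+h_t(c_i(0))$, and $d_p(c_i(b))-d_p(c_i(0))=b$. This proves \eqref{eq-slope}.

Next, let $U_t=1-e^{-2Kt}|\nabla h_t|^2\ge0$. By Bochner's formula
\[
(\partial_t-\Delta)U_t\ge2e^{-2Kt}|\Hess h_t|^2 .
\]
For any unit vector $\xi$ and $t\le2$, the inequality $|X|^2\ge2\la X,\xi\ra-1$ with $X=e^{-Kt}\nabla h_t$ gives
\[
U_t\le2-2e^{-Kt}\la\nabla h_t,\xi\ra\le2\bigl(1-\la\nabla h_t,\xi\ra\bigr)+Ct .
\]
Taking $\xi=c_i'(s)$ and using \eqref{eq-super2} and \eqref{eq-slope}, we obtain
\[
\int_0^b\int_0^{R^2}P_{2R^2-\tau}\bigl(|\Hess h_\tau|^2\bigr)(c_i(s))\,d\tau\,ds
\le C\int_0^bU_{2R^2}(c_i(s))\,ds\le\frac{CR^2}\ell .
\]
Sum over $i$ and choose a $\tau$ for which the left side of \eqref{eq-hess} does not exceed its mean over $(0,R^2)$.
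\end{proof}

The next lemma converts a derivative with respect to the center of the heat kernel into a derivative along $\nabla h$.

\begin{lem}\label{lem-comm}
Let $g,h$ be bounded Lipschitz functions with $|\nabla g|\le1$, and let $\xi\in T_xM$ be a unit vector. Then for all $t,\lambda>0$
\[
\bigl|\la\nabla P_tg,\xi\ra-P_t\la\nabla g,\nabla h\ra(x)\bigr|
\le\frac\lambda2+\frac{e^{2Kt}+P_t(|\nabla h|^2)(x)-2\la\nabla P_th,\xi\ra}{2\lambda}.
\]
\end{lem}

\begin{proof}
By \eqref{eq-BE}, every bounded Lipschitz $f$ satisfies
\[
2\la\nabla P_tf,\xi\ra\le2e^{Kt}\bigl(P_t(|\nabla f|^2)(x)\bigr)^{1/2}\le e^{2Kt}+P_t(|\nabla f|^2)(x).
\]
Substitute $f=h\pm\lambda g$, expand the square, use $P_t(|\nabla g|^2)\le1$ and divide by $2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Let $\tau$ and $T$ be as in Lemma~\ref{lem-approx}, and put
\[
h=h_\tau,\qquad F=F_R,\qquad\theta=\tfrac12(b/\ell)^\kappa,\qquad t=\theta^2R^2 .
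\]
Consider the probability measures $\mu_i^s=\rho_t(c_i(s),\cdot)\,d\vol$ and the function
\[
D(s)=\iint F(x,y)\,d\mu_1^s(x)\,d\mu_2^s(y).
\]
Since $F$ is $1$-Lipschitz in each variable, Lemma~\ref{lem-barrier} gives
\begin{equation}\label{eq-D}
|D(s)-F(c_1(s),c_2(s))|\le2C_1\theta R .
\end{equation}

The number $D(s)$ is the value at $(c_1(s),c_2(s))$ of the time $t$ heat flow of $F$ on $M\times M$. Hence $D$ is smooth. For a fixed $s$ define the bounded $1$-Lipschitz functions
\[
g_1=\int F(\cdot,y)\,d\mu_2^s(y),\qquad g_2=\int F(x,\cdot)\,d\mu_1^s(x).
\]
Then $D'(s)=\sum_i\la\nabla P_tg_i,c_i'(s)\ra$. We compare this with
\[
J(s)=\sum_{i=1}^2P_t\la\nabla g_i,\nabla h\ra(c_i(s)).
\]
We have $P_th=h_{t+\tau}$, $t+\tau\le2R^2$ and $e^{2Kt}+P_t(|\nabla h|^2)\le2+CR^2$. So Lemma~\ref{lem-comm} gives
\[
|D'(s)-J(s)|\le\lambda+\frac1\lambda\sum_{i=1}^2\bigl(1-\la\nabla h_{t+\tau},c_i'(s)\ra+CR^2\bigr).
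\]
Integrating with the help of \eqref{eq-slope} and choosing $\lambda=R/\sqrt{b\ell}$, we find
\begin{equation}\label{eq-err}
\int_0^b|D'-J|\,ds\le\lambda b+\frac{CR^2}{\lambda\ell}\le CR\sqrt{b/\ell}.
\end{equation}

It remains to estimate $J$. Differentiation under the integral sign shows that
\[
J(s)=\iint\bigl(\la\nabla_xF,\nabla h(x)\ra+\la\nabla_yF,\nabla h(y)\ra\bigr)\,d\mu_1^s(x)\,d\mu_2^s(y).
\]
The integrand vanishes where $d(x,y)>R$, and the set where $d(x,y)=R$ is null. For almost every pair with $d(x,y)<R$, the first variation formula shows that the integrand equals
\[
(h\circ\sigma_{x,y})'(d(x,y))-(h\circ\sigma_{x,y})'(0)=\int_0^{d(x,y)}\Hess h(\sigma_{x,y}',\sigma_{x,y}')\,du .
\]
Split this integral at the midpoint and consider the half adjacent to $y$. Each point $z$ of $\sigma_{x,y}$ has $d(y,z)\le R\le\sqrt T$, and $2t\le T\le2R^2$. Thus \eqref{eq-LY} gives
\[
\rho_t(c_2(s),y)\le C\theta^{-2n}\rho_T(c_2(s),z).
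\]
Apply Lemma~\ref{lem-polar}(iii), centered at $x$, to $G=|\Hess h|\,\rho_T(c_2(s),\cdot)$. For every $x$ we get
\[
\int_{B_R(x)}\int_{d(x,y)/2}^{d(x,y)}|\Hess h|(\sigma_{x,y}(u))\,du\,d\mu_2^s(y)
\le C\theta^{-2n}R\,P_T(|\Hess h|)(c_2(s)).
\]
The right side does not depend on $x$, so the bound survives integration against $\mu_1^s$. The half adjacent to $x$ is treated in the same way, with the two points interchanged. By the Cauchy--Schwarz inequality and \eqref{eq-hess},
\begin{equation}\label{eq-J}
\int_0^b|J|\,ds\le C\theta^{-2n}R\sum_{i=1}^2\int_0^bP_T(|\Hess h|)(c_i(s))\,ds
\le C\theta^{-2n}R\sqrt{b/\ell}.
\end{equation}

Together, \eqref{eq-D}, \eqref{eq-err} and \eqref{eq-J} give
\[
|F(c_1(b),c_2(b))-F(c_1(0),c_2(0))|\le CR\bigl(\theta+\theta^{-2n}\sqrt{b/\ell}\,\bigr).
\]
As $\frac12-2n\kappa=\kappa$, the right side is at most $CR(b/\ell)^\kappa$.
\end{proof}

\section{Bilipschitz control}\label{sec-bilip}

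We now deduce Theorem~\ref{thm-main}. In this section the constants $C$ may also depend on $\delta$. Fix $\gamma$ and $r<\delta/8$ as in the theorem, and put
\[
p=\gamma(0),\qquad q=\gamma(1),\qquad I=[\delta/2,1-\delta/2],\qquad V(t)=\vol B_r(\gamma(t)).
\]
As in Section~\ref{sec-prelim}, $\Phi_u$ moves points a distance $u$ towards $p$. Note that
\begin{equation}\label{eq-far}
d_p\ge3\delta/8\quad\text{and}\quad d_q\ge3\delta/8\qquad\text{on }B_r(\gamma(t))\text{ for }t\in I .
\end{equation}

\begin{lem}\label{lem-balls}
There is $s_0=s_0(n,\delta,H)\in(0,\delta^2/64]$ with the following property. For $t\in I$ and $0<s\le s_0$ there is an open set $E\subset B_r(\gamma(t))\setminus\Cut(p)$ such that
\[
\Phi_u(E)\subset B_r(\gamma(t-u))\qquad\text{and}\qquad\vol\Phi_u(E)\ge(1-Cs^{\kappa/2})V(t-u)
\]
whenever $0<u\le s$ and $t-u\in I$.
\end{lem}

\begin{proof}
Let $\ell=\sqrt s\le\delta/8$ and $\eta=2C_0s^{\kappa/2}$. We take $s_0$ so small that $\eta<1$ and that the factors $1-Cs^{\kappa/2}$ below are positive. Define
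\[
E=\bigl\{x\in B_{(1-\eta)r}(\gamma(t))\setminus\Cut(p):\ e_{p,q}(x)<r^2/\ell\bigr\}.
\]
By Lemma~\ref{lem-excess}, the part of $B_r(\gamma(t))$ where $e_{p,q}\ge r^2/\ell$ has volume at most $C\ell V(t)$. With Lemma~\ref{lem-polar}(i) this gives $\vol E\ge(1-Cs^{\kappa/2})V(t)$.

For $x\in E$ consider the geodesics
\[
c_1(w)=\Phi_{u-w}(x),\qquad c_2(w)=\gamma(t-u+w),\qquad0\le w\le u .
\]
Both are radial from $p$, and by \eqref{eq-far} both start at distance at least $\delta/4$ from $p$. They satisfy \eqref{eq-hyp} with $b=u$, $R=r$ and $q_1=q_2=q$. Theorem~\ref{thm-two} therefore gives
\[
\min\{d(\Phi_u(x),\gamma(t-u)),r\}\le(1-\eta)r+C_0rs^{\kappa/2}<r .
\]
This proves the inclusion. From it and Lemma~\ref{lem-polar}(ii) we get
\begin{equation}\label{eq-vol}
V(t-u)\ge\vol\Phi_u(E)\ge(1-Cs^{\kappa/2})V(t).
\end{equation}
The same argument applies to $\gamma$ traversed backwards, starting from the point $\gamma(t-u)$, and gives $V(t)\ge(1-Cs^{\kappa/2})V(t-u)$. Substituting this in the second inequality of \eqref{eq-vol} completes the proof.
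\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $t_1=t_2$, take the identity map of the ball. Reversing $\gamma$ if necessary, we may assume that $b=t_2-t_1>0$. Put $\ell=\sqrt b$, and let $\eps$ be so small that $2\ell\le s_0$ and $2C_0b^{\kappa/2}\le1/2$.

Then $t=t_2+\ell$ lies in $I$. Let $E$ be the set given by Lemma~\ref{lem-balls} for this $t$ and $s=2\ell\ge\ell+b$. Define
\[
\mathcal C_1^r=\Phi_{\ell+b}(E),\qquad\mathcal C_2^r=\Phi_\ell(E),\qquad f_r=\Phi_\ell\circ(\Phi_{\ell+b}|_E)^{-1}.
\]
These sets are open and $f_r$ is a diffeomorphism between them. By Lemma~\ref{lem-balls},
\begin{equation}\label{eq-final1}
\mathcal C_i^r\subset B_r(\gamma(t_i)),\qquad\vol\mathcal C_i^r\ge(1-Cb^{\kappa/4})V(t_i).
\end{equation}

Let $x_1,x_2\in\mathcal C_1^r$ be distinct, and write $x_i=\Phi_{\ell+b}(z_i)$ with $z_i\in E$. The geodesics $c_i(w)=\Phi_{\ell+b-w}(z_i)$, $0\le w\le b+\ell$, are radial from $p$, with $c_i(0)=x_i$ and $c_i(b)=f_r(x_i)$. We have $d_p(x_i)\ge\ell$ by \eqref{eq-far}, and $0<d(f_r(x_1),f_r(x_2))<2r<1/2$. Corollary~\ref{cor-two} shows that $d(x_1,x_2)/d(f_r(x_1),f_r(x_2))$ differs from $1$ by at most $2C_0b^{\kappa/2}\le1/2$. Hence
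\begin{equation}\label{eq-final2}
\left|\frac{d(f_r(x_1),f_r(x_2))}{d(x_1,x_2)}-1\right|\le4C_0b^{\kappa/2}.
\end{equation}
Finally, $\alpha=\kappa/5<\kappa/4$. After decreasing $\eps=\eps(n,\delta,H)$ once more, the error terms in \eqref{eq-final1} and \eqref{eq-final2} are both at most $b^\alpha$.
\end{proof}

\end{document}
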